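\documentclass[12pt]{amsart}
\usepackage{mathrsfs, amssymb}

\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OOO}{{\mathscr{O}}}
\newcommand{\TTT}{{\mathscr{T}}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\muu}{{\boldsymbol{\mu}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\xref}[1]{{\rm \ref{#1}}}

\newtheorem{mtheorem}[equation]{}
\newtheorem{stheorem}{}[equation]
\theoremstyle{definition}
\newtheorem{mdefinition}[equation]{}
\newtheorem{sdefinition}[stheorem]{}

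\title{Splitting singular fibers of del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

\begin{mdefinition}\label{intro}
This paper concerns the local structure of three-dimensional Mori fiber spaces over curves.
A \emph{del Pezzo fibration} is a projective morphism $f\colon X\to Z$ with connected fibers
from a terminal threefold onto a smooth curve such that $-K_X$ is $f$-ample.
Its \emph{degree} $d$ is the degree of a general fiber.
Fix a point $o\in Z$ and put $F:=f^*o$.
If $f$ is a Mori fiber space, then $F$ is irreducible, and its multiplicity is at most $6$ \cite{MP}.

Reduced fibers with quotient singularities are well understood
\cite{Manetti}, \cite{HP}, \cite{P-note}, \cite{UZ}, and there are classification results for
(semi) log canonical ones \cite{Hacking04}, \cite{P-lc}.
Terminality of $X$ implies none of these conditions:
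$F$ can be non-normal, irrational, or worse than log canonical
(see \cite{Fujita}, \cite{Loginov}, and Section \ref{section-Examples}).
We show that, up to deformation, such fibers add nothing to the classification.

Let us say that $f$ is \emph{atomic} at $o$ if $F$ has exactly one singular point and,
in suitable analytic coordinates near this point, one of the following holds:
\begin{itemize}
\item[(A)] $X=\CC^3$ and $f=xy+z^2$;
\item[(W)] $X=\CC^3/\muu_r(1,-1,a)$ and $f=xy+z^r$, where $r\ge 2$ and $\gcd(a,r)=1$.
\end{itemize}
Then $F$ is a del Pezzo surface whose only singularity is a node or a Wahl singularity
$\frac1{r^2}(1,ra-1)$. We call such surfaces atomic too.
Both local models are miniversal, so an atomic fiber cannot be split by a deformation.
We prove that every other reduced irreducible singular fiber splits into atomic ones.
\end{mdefinition}

\begin{mtheorem}{\bf Theorem.}\label{main}
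Let $f\colon X\to Z$ be a del Pezzo fibration whose fiber $F=f^*o$ is reduced and irreducible.
Then, over a small disc $\Delta\ni o$, there is a $\QQ$-Gorenstein deformation
$f_u\colon X_u\to\Delta$ of $f$ such that, for $0<|u|\ll1$, all the singular fibers of $f_u$ are atomic.
The points of type {\rm (W)} on $X_u$ form the basket of singularities of $X$ along $F$.
\end{mtheorem}

Theorem \ref{main} follows from a description of the deformation space of $F$ in codimension one.

\begin{mtheorem}{\bf Theorem.}\label{thm-versal}
In the above notation, the base of the miniversal $\QQ$-Gorenstein deformation of $F$ is smooth.
Outside a closed subset of codimension at least two, every fiber of this deformation is
either smooth or atomic.
\end{mtheorem}

In particular, the question of which terminal singularities occur on these fibers
becomes a question about surfaces with one quotient singularity.

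\begin{mtheorem}{\bf Corollary.}\label{cor-basket}
For $r\ge2$ and $\gcd(a,r)=1$ the following are equivalent:
\begin{enumerate}
\item
$\frac1r(1,-1,a)$ occurs in the basket along a reduced irreducible fiber
of some del Pezzo fibration of degree $d$;
\item
there is a del Pezzo surface of degree $d$ whose only singular point is $\frac1{r^2}(1,ra-1)$.
\end{enumerate}
If they hold, then some smooth del Pezzo surface of degree $d$ carries an exceptional vector bundle
of rank $r$ with $c_1\cdot K\equiv\pm a \bmod r$. If moreover $d=9$, then $r$ is a Markov number.
\end{mtheorem}

Urz\'ua and Z\'u\~niga \cite{UZ} determined the Wahl singularities on degenerations of
del Pezzo surfaces of each degree.
By their results, infinitely many types $\frac1r(1,-1,a)$ are excluded when $d\ge5$.

Theorem \ref{main} is an analog of Moishezon's splitting theorem for elliptic surfaces \cite{Moishezon}.
The word ``atomic'' comes from the Morsification problem of Xiao and Reid for pencils of curves
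\cite{Reid-pencils}.
If $F$ has only quotient singularities, both theorems follow at once from the absence of
local-to-global obstructions \cite[Prop.~3.1]{HP}.
For arbitrary $F$ the obstruction space can be non-zero (Example \ref{example-cones}), and
the singularities need not be isolated.
We therefore deform an anticanonical curve of $F$ first and lift its deformations to $F$
(Propositions \ref{prop-elephant} and \ref{prop-lifting}).
The idea of comparing deformations of a Fano variety with those of its anticanonical divisor
appears in \cite{Beauville} and \cite{Sano}.
Multiple and reducible fibers are not classified here; some of them
persist under all deformations (Example \ref{example-stable}).

\section{Preliminaries}\label{section-Preliminaries}

\begin{mdefinition}\label{notation}
The ground field is $\CC$. Our references for the Minimal Model Program are \cite{KM} and \cite{Utah}.
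From now on $f\colon X\to Z$ and $F$ are as in Theorem \ref{main}.
We shrink $Z$ around $o$ whenever convenient. Thus $Z$ is affine, $f$ is smooth over $Z\setminus\{o\}$,
and $t$ is a function on $Z$ vanishing only at $o$ such that $dt$ generates $\omega_Z$.
\end{mdefinition}

\begin{mdefinition}{\bf Terminal singularities \cite[\S\S3, 6]{YPG}.}\label{terminal}
Let $p\in X$ be a point of index $r$. Its index-one cover $X^\sharp$ is smooth or
an isolated hypersurface singularity in $\CC^4$, and $\muu_r$ acts freely outside the origin.
There is an equivariant smoothing of $X^\sharp$. The quotient of its general fiber has only
singularities of the form $\frac1{r'}(1,-1,a)$.
They do not depend on the smoothing and form the \emph{basket} of $p$.

\begin{stheorem}{\bf Lemma.}\label{lemma-local-smoothing}
Let $S\in|-K_X|$ be a germ at $p$ whose preimage $S^\sharp\subset X^\sharp$ has an isolated singularity.
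Then $S^\sharp$ has a $\muu_r$-equivariant smoothing.
\end{stheorem}

\begin{proof}
The surface $S^\sharp$ is cut out by a semi-invariant function $s$.
Choose generators $s_1,\dots,s_k$ of the module of semi-invariants on $\CC^4$ of the same weight as $s$.
Smooth $X^\sharp$ equivariantly and replace $s$ by $s+\sum c_is_i$, with $c_i$ small and general.
The $s_i$ have no common zeros at points with trivial stabilizer, so Bertini's theorem applies there.
At a point of type $\frac1{r'}(1,-1,a)$ with coordinates $x,y,z$, they generate the module of
semi-invariants having the weight of $dx\wedge dy\wedge dz$.
This module contains $z$, so the perturbed surface is smooth at such points too.
\end{proof}
\end{mdefinition}

\begin{mdefinition}{\bf Covering stacks \cite[\S3]{Hacking04}, \cite{AH}.}
The quotients $[X^\sharp/\muu_r]$ glue to a Deligne--Mumford stack $\fX$ with coarse space $X$.
Let $\fF\subset\fX$ be the fiber over $o$.
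By a $\QQ$-Gorenstein deformation of $X$ or $F$ we mean one induced by a deformation of $\fX$ or $\fF$.
Points with non-trivial stabilizer are called \emph{orbifold points}.
The words ``smooth'', ``singular'', and ``lci'' (local complete intersection),
when applied to a stack, refer to its charts.
The direct image to the coarse space is exact.
Serre duality holds for the proper Cohen--Macaulay stacks below \cite{Nironi}.

\begin{sdefinition}{\bf Definition.}\label{def-stack}
A \emph{del Pezzo stack} is an integral proper lci Deligne--Mumford stack of dimension two,
with finitely many orbifold points, such that
\begin{enumerate}
\item
the stabilizers act faithfully on the dualizing sheaf $\omega$, and a power of $\omega^{-1}$
descends to an ample line bundle on the coarse space;
\item
$H^i(\OOO)=H^i(\omega^{-1})=0$ for $i>0$, and $h^0(\omega^{-1})\ge2$.
\end{enumerate}
An \emph{anticanonical curve} is the substack $\Gamma$ of zeros of a non-zero section of $\omega^{-1}$.
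\end{sdefinition}

By Kawamata--Viehweg vanishing, $H^i(X,\OOO_X(-nK_X))=0$ for $i>0$ and $n\ge0$.
Hence $\fF$ is a del Pezzo stack with $h^0(\omega_\fF^{-1})=d+1$, and all these sections lift to $X$.

An anticanonical curve $\Gamma$ on a del Pezzo stack contains every orbifold point.
Adjunction and the sequence $0\to\omega\to\OOO\to\OOO_\Gamma\to0$ give
\begin{equation}\label{eq-genus-one}
\omega_\Gamma\simeq\OOO_\Gamma,\qquad H^0(\OOO_\Gamma)=\CC.
\end{equation}
\end{mdefinition}

\begin{mdefinition}{\bf Deformations \cite{Illusie}, \cite[\S3]{Hacking04}.}\label{deformations}
For a proper lci stack $\mathfrak Y$ put $T^i(\mathfrak Y):=\Ext^i(\LL_{\mathfrak Y},\OOO)$,
where $\LL$ is the cotangent complex.
First-order deformations are classified by $T^1$, and obstructions lie in $T^2$.
If $\mathfrak Y$ is reduced, then $\LL_{\mathfrak Y}=\Omega_{\mathfrak Y}$, and there is an exact sequence
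\[
T^1(\mathfrak Y)\longrightarrow H^0(\TTT^1)\longrightarrow H^2(\Theta),
\]
where $\Theta:=\mathscr{H}om(\Omega_{\mathfrak Y},\OOO)$ and $\TTT^1:=\mathscr{E}xt^1(\Omega_{\mathfrak Y},\OOO)$.

For an isolated singular point $p$, let $\Def(\mathfrak Y,p)$ be the base of the
miniversal equivariant deformation of a chart at $p$.
It is smooth, and its tangent space $T^1_p$ is the invariant part of the stalk $\TTT^1_p$.

\begin{sdefinition}\label{independent}
Suppose that $\mathfrak Y$ has isolated singularities, that $H^2(\Theta)=0$, and that $\mathfrak Y$ is a fiber of a family
over a smooth base with surjective Kodaira--Spencer map.
Then the map from the base to $\prod_p\Def(\mathfrak Y,p)$ is smooth.
So, within this family, the singular points of $\mathfrak Y$ can be deformed arbitrarily and independently.
\end{sdefinition}
\end{mdefinition}

\section{Anticanonical divisors}\label{section-elephants}

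We need a normal member of $|-K_X|$.
For fibers with quotient singularities it is provided by \cite[Th.~1.3]{P-note}.
That proof uses complements on $F$, so we give a direct argument that applies in our situation.

Choose a subspace $V\subset H^0(X,\OOO_X(-K_X))$ that maps isomorphically onto $H^0(\omega_\fF^{-1})$.
After shrinking $Z$, it restricts to the complete anticanonical system on every fiber.
In particular, it has no fixed components.

\begin{mtheorem}{\bf Proposition.}\label{prop-elephant}
The divisor $S$ of a general section $s\in V$ is normal near $F$, with at worst Du Val singularities.
\end{mtheorem}

\begin{proof}
Let $\pi\colon Y\to X$ be a log resolution of $(X,F)$ on which the moving part $M$ of $|V|$ is free.
Let $\tilde F$ and $\tilde S\in|M|$ be the strict transforms of $F$ and $S$.
The surface $\tilde S$ is smooth, and $g\colon\tilde S\to Z$ is an elliptic fibration.
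The curve $\tilde S\cap\tilde F$ is smooth; let $\ell_1,\dots,\ell_e$ be its components.
They have multiplicity one in $g^*o$ and lie in no $\pi$-exceptional divisor.
Since $V$ embeds in $H^0(\tilde F,M)$, we have
\begin{equation}\label{eq-count}
d\le\sum_{i=1}^e h^0(\ell_i,M).
\end{equation}

Write
\[
K_Y=\pi^*K_X+A,\qquad \pi^*S=\tilde S+A+N,
\]
where $A$ and $N$ are $\pi$-exceptional.
As $X$ is terminal and $F$ is irreducible, the effective divisor $A|_{\tilde S}$
contains every component of $g^*o$ except $\ell_1,\dots,\ell_e$.
The Poincar\'e residue of the $3$-form $s^{-1}$ generates $\omega_S$.
Its divisor on $\tilde S$ is $K:=-N|_{\tilde S}$.
This divisor has no horizontal components, because the generic fiber of $S\to Z$ is smooth.

Let $\psi\colon\tilde S\to\bar S$ be the relatively minimal model.
The canonical divisor $\psi_*K$ is vertical and numerically trivial on fibers.
By Zariski's lemma, over a neighborhood of $o$,
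\[
K=-\kappa\, g^*o+R,\qquad \kappa\in\QQ,\quad R:=K_{\tilde S/\bar S}\ge0.
\]
If $\kappa\le0$, then the generator of $\omega_S$ is regular on $\tilde S$.
So the conductor of the Cohen--Macaulay surface $S$ is trivial and $S$ is canonical, as required.

Suppose that $\kappa>0$. Each $\ell_i$ has coefficient $0$ in $K$, hence coefficient $\kappa$ in $R$.
Thus $\ell_i\simeq\PP^1$ is the strict transform of the exceptional curve of one of the blowups composing $\psi$.
Let $\Lambda_i$ be the total transform of that exceptional curve. Then
\[
K\cdot\Lambda_i=-1,\qquad \Lambda_i\cdot C\ge0\quad\text{for every irreducible curve } C\ne\ell_i.
\]
The coefficient in $R$ strictly increases when one passes to an infinitely near point.
So none of these $e$ centers is infinitely near to another.
Hence the $\Lambda_i$ are pairwise disjoint, and $\sum\Lambda_i\le g^*o$.

The fiber $g^*o$ is connected, so it has a component that meets $\Lambda_i$ and is not contained in it.
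This component is none of the $\ell_j$. Therefore $A\cdot\Lambda_i>0$.
Put $L:=-\pi^*K_X\equiv M+A+N$. Since $M$ is nef,
\[
L\cdot\Lambda_i=M\cdot\Lambda_i+A\cdot\Lambda_i+1>M\cdot\ell_i+1=h^0(\ell_i,M).
\]
Since $L$ is nef over $Z$, we get
$d=L\cdot g^*o\ge\sum L\cdot\Lambda_i>\sum h^0(\ell_i,M)$.
This contradicts \eqref{eq-count}.
\end{proof}

\section{Lifting deformations of anticanonical curves}\label{section-lifting}

The next statement concerns K\"ahler differentials, which may have torsion when $F$ is not normal.

\begin{mtheorem}{\bf Proposition.}\label{prop-forms}
$H^0(\fF,\Omega_\fF)=0$.
\end{mtheorem}

\begin{proof}
The stack $\fX$ is lci and smooth in codimension two, so $\Omega_\fX$ is reflexive.
Let $\pi\colon Y\to X$ be a log resolution of $(X,F)$ that is an isomorphism outside $F$.
Write $\pi^*F=E_0+\sum_{i>0}m_iE_i$, where $E_0$ is the strict transform of $F$, and put $E:=\sum_{i\ge0}E_i$.
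The sheaf $\pi_*\Omega_Y$ is reflexive \cite[Th.~1.4]{GKKP}, so it is the direct image of $\Omega_\fX$.

A global section of $\Omega_\fX$ restricts to zero on smooth fibers, so it has the form $\varphi\,dt$,
with $\varphi$ a rational function on $Z$. Since $F$ is reduced, $\varphi$ is regular. Thus
\[
H^0(\Omega_\fX)=H^0(\OOO_Z)\,dt.
\]

We claim that $H^1(\Omega_\fX)$ has no $t$-torsion.
The sheaf $R^1(f\pi)_*\Omega_{Y/Z}(\log E)$ is locally free \cite[Th.~2.11]{Steenbrink}, and $H^1(\OOO_Y)=0$.
The sequence
\[
0\longrightarrow\OOO_Y\,\frac{dt}t\longrightarrow\Omega_Y(\log E)\longrightarrow\Omega_{Y/Z}(\log E)\longrightarrow0
\]
then shows that $H^1(\Omega_Y(\log E))$ is torsion free.
By the residue sequence, any torsion element of $H^1(\Omega_Y)$ is a combination
$\sum c_i[E_i]$ of Chern classes, with $c_i\in\CC$.
Since $[\pi^*F]=0$, we may assume that $c_0=0$.
By the Leray spectral sequence,
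\[
H^1(\Omega_\fX)=\ker\bigl(H^1(\Omega_Y)\to H^0(R^1\pi_*\Omega_Y)\bigr).
\]
If $\sum_{i>0}c_i[E_i]$ lies in this kernel, then it has degree zero on every $\pi$-contracted curve.
The negativity lemma, applied to the real and imaginary parts, gives $c_i=0$ for all $i$.
This proves the claim.

It follows that $H^0(\Omega_\fX|_\fF)=\CC\,dt$. It remains to use $H^1(\OOO_\fF)=0$ and the conormal sequence
\[
0\longrightarrow\OOO_\fF\,dt\longrightarrow\Omega_\fX|_\fF\longrightarrow\Omega_\fF\longrightarrow0.\qedhere
\]
\end{proof}

\begin{mtheorem}{\bf Proposition.}\label{prop-lifting}
Let $\mathfrak Y$ be a del Pezzo stack with $H^0(\Omega_{\mathfrak Y})=0$, and let $\Gamma\subset\mathfrak Y$ be an anticanonical curve.
\begin{enumerate}
\item
Every first-order deformation of $\Gamma$ is an anticanonical divisor on
a first-order deformation of $\mathfrak Y$.
\item
If $T^2(\Gamma)=0$, then $T^2(\mathfrak Y)=0$.
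\end{enumerate}
\end{mtheorem}

\begin{proof}
The ideal of $\Gamma$ is $\omega_{\mathfrak Y}$, and $\Ext^2(\Omega_{\mathfrak Y},\omega_{\mathfrak Y})=0$ by duality.
So the map
\[
T^i(\mathfrak Y)\longrightarrow\Ext^i(\Omega_{\mathfrak Y},\OOO_\Gamma)
\]
is surjective for $i=1$ and injective for $i=2$.

Given a deformation $\Gamma'$, choose a deformation $\mathfrak Y'$ whose class has the same image in
$\Ext^1(\Omega_{\mathfrak Y},\OOO_\Gamma)$ as the class of $\Gamma'$.
The difference of these two images is the obstruction to extending the embedding
\cite[III.2.2]{Illusie}.
Hence $\Gamma'$ embeds in $\mathfrak Y'$ as a Cartier divisor.
It is anticanonical because $H^1(\OOO_{\mathfrak Y})=0$. This proves the first assertion.

The transitivity triangle of $\Gamma\subset\mathfrak Y$ gives an exact sequence
\[
T^2(\Gamma)\longrightarrow\Ext^2(\Omega_{\mathfrak Y},\OOO_\Gamma)\longrightarrow H^2(\OOO_\Gamma(\Gamma))=0,
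\]
which proves the second.
\end{proof}

\section{Deformations of elliptic fibrations}\label{section-elliptic}

\begin{mdefinition}\label{setup-elliptic}
In this section $(Z,o,t)$ is any pointed affine curve as in \ref{notation},
and $\fS$ is a normal two-dimensional lci stack with finitely many orbifold points.
We assume that $\fS\to Z$ is proper and flat, that it is smooth over $Z\setminus\{o\}$,
and that the fiber $\Gamma$ over $o$ satisfies \eqref{eq-genus-one}.
Note that $H^2$ of every coherent sheaf on $\fS$ vanishes. Put
\[
T^i(\fS/Z):=\Ext^i(\LL_{\fS/Z},\OOO_\fS)=\Ext^i(\Omega_{\fS/Z},\OOO_\fS).
\]
These are finitely generated modules over $H^0(\OOO_Z)$.
\end{mdefinition}

\begin{mtheorem}{\bf Lemma.}\label{lemma-H1}
\begin{enumerate}
\item
The map $dt\colon H^1(\Theta_\fS)\to H^1(\OOO_\fS)$ is surjective.
\item
Assume that $\fS$ is smooth and $\Gamma$ is reducible. Let $\ell$ be a component of $\Gamma_{\red}$.
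Then there is a class $\theta\in H^1(\Theta_\fS)$ with $dt(\theta)=0$
whose image in $H^1(\OOO_\ell(\ell))$ is non-zero.
\end{enumerate}
\end{mtheorem}

\begin{proof}
Let $W\subsetneq\Gamma$ be a closed substack. By \eqref{eq-genus-one}, the space $H^1(\OOO_W)$ is dual to
$\Hom(\OOO_W,\OOO_\Gamma)$. The latter consists of the constants annihilated by the ideal of $W$.
Hence $H^1(\OOO_W)=0$.

Let $\Theta'\subset\Theta_\fS$ be a coherent subsheaf that equals $\Theta_\fS$ outside $\Gamma$,
and let $W$ be the divisorial part of the substack defined by the ideal $dt(\Theta')$.
The cokernel of $H^1(\Theta')\to H^1(\OOO_\fS)$ is $H^1(\OOO_W)$.
So this map is surjective whenever $W\le\Gamma$ and $W\ne\Gamma$.

At a general point of a component of multiplicity $m$ we can write $t=y^m$ in analytic coordinates.
Therefore $W=\Gamma-\Gamma_{\red}$ for $\Theta'=\Theta_\fS$. This proves the first assertion.

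For the second, let $\Theta'$ be the kernel of $\Theta_\fS\to\OOO_\ell(\ell)$.
Now $W=\Gamma-\Gamma_{\red}+\ell$, which differs from $\Gamma$ because $\Gamma$ is reducible.
So $H^1(\Theta')\to H^1(\OOO_\fS)$ is surjective.
By adjunction $\OOO_\ell(\ell)\simeq\omega_\ell$, so $H^1(\OOO_\ell(\ell))\simeq\CC$.
The map $H^1(\Theta_\fS)\to H^1(\OOO_\ell(\ell))$ is surjective,
since the cokernel of the map of sheaves has finite support.
Take a class with non-zero image and correct it by a class from $H^1(\Theta')$ to achieve $dt(\theta)=0$.
\end{proof}

\begin{stheorem}{\bf Corollary.}\label{cor-elliptic}
We have
\[
T^2(\Gamma)=0,\qquad T^1(\Gamma)=T^1(\fS/Z)/t\,T^1(\fS/Z).
\]
The map $T^1(\fS/Z)\to\bigoplus_pT^1_p$, where $p$ runs over the singular points of $\fS$, is surjective.
If $\fS$ is smooth, then the image of $T^1(\fS/Z)$ in $H^1(\Theta_\fS)$ is the kernel of $dt$.
\end{stheorem}

\begin{proof}
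The singularities of $\fS$ are isolated and lci. So $\Ext^2(\Omega_\fS,\OOO)=0$, and there are exact sequences
\begin{gather*}
0\to H^1(\Theta_\fS)\to\Ext^1(\Omega_\fS,\OOO)\to\textstyle\bigoplus_pT^1_p\to0,\\
T^1(\fS/Z)\to\Ext^1(\Omega_\fS,\OOO)\xrightarrow{dt}H^1(\OOO_\fS)\to T^2(\fS/Z)\to0.
\end{gather*}
Together with Lemma \ref{lemma-H1} they give the last two assertions and $T^2(\fS/Z)=0$.
Clearly $T^3(\fS/Z)=0$.
The formulas for $T^i(\Gamma)$ follow by applying $\Ext^\bullet(\LL_{\fS/Z},-)$ to
$0\to\OOO_\fS\xrightarrow{t}\OOO_\fS\to\OOO_\Gamma\to0$.
\end{proof}

\section{The versal family}\label{section-versal}

\begin{mdefinition}\label{setup-versal}
Proper stacks with cyclic stabilizers and a polarizing line bundle form an algebraic stack,
locally of finite type \cite[\S3]{AH}.
Take a smooth chart $(B,b_0)$ of it at the point $(\fF,\omega_\fF^{-1})$,
and let $\fF_b$, $b\in B$, be the fibers of the corresponding family.
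The conditions of Definition \ref{def-stack} and Proposition \ref{prop-forms} are open.
So we may assume that each $\fF_b$ is a del Pezzo stack, polarized by $\omega^{-1}$, with $H^0(\Omega_{\fF_b})=0$.
Since $H^2(\OOO_{\fF_b})=0$, the polarization extends to every deformation.
Hence the family is a versal deformation of each of its fibers.

Let $P\to B$ be the space of pairs $w=(b,s)$ with $0\ne s\in H^0(\omega_{\fF_b}^{-1})$.
It is a vector bundle with the zero section removed.
Let $\fG\to P$ be the flat family of anticanonical curves $\Gamma_w$.
By Proposition \ref{prop-lifting}, the Kodaira--Spencer map
\begin{equation}\label{eq-KS}
T_wP\longrightarrow T^1(\Gamma_w)
\end{equation}
is surjective for every $w\in P$.

After an \'etale base change, $\fX\to Z$ is induced by a morphism $\beta\colon Z\to B$ with $\beta(o)=b_0$.
The section from Proposition \ref{prop-elephant} lifts $\beta$ to $\gamma\colon Z\to P$. Put $w_0:=\gamma(o)$.
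By that proposition, $\fS:=\fG\times_PZ$ satisfies \ref{setup-elliptic}.
So $T^2(\Gamma_{w_0})=0$ by Corollary \ref{cor-elliptic}, and $T^2(\fF)=0$ by Proposition \ref{prop-lifting}.
Thus, after shrinking $B$, \emph{both $B$ and $P$ are smooth and irreducible}.

\begin{sdefinition}\label{Nakayama}
Let $\gamma'\colon Z'\to P$ be any curve such that $\fS':=\fG\times_PZ'$ satisfies \ref{setup-elliptic}.
By \eqref{eq-KS}, Corollary \ref{cor-elliptic}, and Nakayama's lemma, the map
$H^0(\gamma'^*T_P)\to T^1(\fS'/Z')$ is surjective after shrinking $Z'$.
In other words, every first-order deformation of $\fS'/Z'$ comes from a first-order deformation of $\gamma'$.
\end{sdefinition}
\end{mdefinition}

\begin{mtheorem}{\bf Lemma.}\label{lemma-total-space}
The image $\Sigma\subset P$ of the singular locus of the total space $\fG$ contains no divisor through $w_0$.
\end{mtheorem}

\begin{proof}
Let $p$ be a singular point of $\fS$.
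By Lemma \ref{lemma-local-smoothing}, the discriminant is a proper analytic subset of $\Def(\fS,p)$.
By Corollary \ref{cor-elliptic} and \ref{Nakayama}, there is a section $\xi$ of $\gamma^*T_P$
whose image in each $T^1_p$ lies outside the tangent cone to this discriminant.
Choose an analytic family of maps $\gamma_u\colon\Delta\to P$, where $\Delta\ni o$ is a small disc,
with $\gamma_0=\gamma$ and with derivative $\xi$ at $u=0$.

For small $u\ne0$, the pull-back of $\fG$ by $\gamma_u$ is a smooth stack.
It is a complete intersection in $\fG\times\Delta$, so $\gamma_u(\Delta)\cap\Sigma=\varnothing$.
Suppose that $\Sigma$ contains a divisor through $w_0$, with local equation $\varphi$.
Then $\varphi\circ\gamma$ has an isolated zero at $o$.
Hence $\varphi\circ\gamma_u$ has a zero too, a contradiction.
\end{proof}

\begin{mtheorem}{\bf Proposition.}\label{prop-curves}
Let $D\subset B$ be a prime divisor through $b_0$, let $D_P\subset P$ be its preimage,
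and let $w\in D_P$ be a general point. Then $\Gamma:=\Gamma_w$ is integral.
Either $\Gamma$ is smooth, or it has exactly one singular point $p$, and near $p$
\[
\Gamma\simeq[\{xy=0\}/\muu_r(1,-1)],\qquad r\ge1.
\]
The smooth points of $\Gamma$ are not orbifold points.
\end{mtheorem}

\begin{proof}
By Lemma \ref{lemma-total-space}, $\fG$ is smooth near $\Gamma$.
By generic smoothness there is a smooth curve $Z'\subset P$, transversal to $D_P$ at $w$,
such that $\fS':=\fG\times_PZ'$ is smooth. After shrinking $Z'$, it satisfies \ref{setup-elliptic}.

Suppose that $\Gamma$ is reducible, and let $\ell$ be a component of $\Gamma_{\red}$.
Since $w$ is general, over an \'etale neighborhood of $w$ there is a prime divisor of $\fG$
lying over $D_P$ whose fiber over $w$ is $\ell$.
This divisor is Cartier and cuts out $\ell$ on $\fS'$.
By \ref{Nakayama}, the divisor $\ell$ therefore extends to every first-order deformation of $\fS'/Z'$.
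So the obstruction map
\[
T^1(\fS'/Z')\longrightarrow H^1(\Theta_{\fS'})\longrightarrow H^1(\OOO_\ell(\ell))
\]
is zero. This contradicts Lemma \ref{lemma-H1} and Corollary \ref{cor-elliptic}.

Thus $\Gamma$ is irreducible.
It is a general member of a linear system of positive dimension on an integral surface,
so it has a smooth point by Bertini's theorem. Being Cohen--Macaulay, it is reduced.

The bundle $\omega_{\fS'}$ is trivial along $\Gamma$.
So at every point of $\Gamma$ the stack $\fS'$ has the form $[\CC^2/\muu_r(1,-1)]$,
and $\Gamma$ has an invariant equation.
In particular, $\Gamma$ is singular at its orbifold points.
Adding a constant to the equation smooths a singular point.
Adding instead a small general combination of $xy$, $x^r$, $y^r$
(a small general quadratic form if $r=1$) leaves exactly one singular point, of the form stated.

Assume that $\Gamma$ is singular. We have $H^2(\Theta_\Gamma)=0$ for dimension reasons.
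By \ref{independent}, there are points $w'$ arbitrarily close to $w$
such that $\Gamma_{w'}$ has exactly one singular point, of the form stated.
Near $w$ the locus of singular curves is $D_P$, so $w'\in D_P$.
The condition on $w'$ is constructible and $w$ is general. Hence $w$ itself satisfies it.
\end{proof}

\section{Degenerations in codimension one}\label{section-divisors}

Let $\mathcal D\subsetneq B$ be the closed set of points $b$ such that $\fF_b$ is not a smooth surface.

\begin{mtheorem}{\bf Theorem.}\label{theorem-divisors}
Let $D\subset\mathcal D$ be a prime divisor of $B$ through $b_0$. For general $b\in D$, the coarse space of $\fF_b$ is atomic.
Moreover, if $q$ is its singular point, then the map $(B,b)\to\Def(\fF_b,q)\simeq(\CC,0)$ is smooth.
\end{mtheorem}

\begin{mdefinition}\label{setup-divisors}
Fix a general point $w=(b,s)\in D_P$, and put $\mathfrak Y:=\fF_b$, $\omega:=\omega_{\mathfrak Y}$, $\Gamma:=\Gamma_w$.
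By Proposition \ref{prop-curves}, $\mathfrak Y$ is smooth along $\Gamma$ except possibly at the node $p$,
and it has no orbifold points other than $p$.

A chart at $p$ is a hypersurface in $\CC^3$ with coordinates $x,y,z$ of weights $(1,-1,a)$,
where $z$ represents $s$. Here $\gcd(a,r)=1$, because $\muu_r$ acts faithfully on $\omega$.
The equation of the chart restricts to $xy$ on $\{z=0\}$, so it is invariant.
By the equivariant splitting lemma we may assume that it is
\begin{equation}\label{eq-local}
xy+z^{kr}=0\quad(k\ge1)\qquad\text{or}\qquad xy=0,
\end{equation}
with $\Gamma=\{z=0\}$.
Let $C\subset\mathfrak Y$ be the one-dimensional part of the singular locus.
Since $\Gamma$ is ample, either $C=\varnothing$, or $C$ is irreducible and we are in the second case of \eqref{eq-local}.
Let $\nu\colon\mathfrak Y^\nu\to\mathfrak Y$ be the normalization.
\end{mdefinition}

\begin{mtheorem}{\bf Lemma.}\label{lemma-H2}
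$H^2(\Theta_{\mathfrak Y})=0$. Hence the map $T_bB\to H^0(\mathfrak Y,\TTT^1)$ is surjective.
\end{mtheorem}

\begin{proof}
By duality we must show that there is no non-zero map $\eta\colon\Theta_{\mathfrak Y}\to\omega$.
Near $\nu^{-1}(\Gamma)$ the pair $(\mathfrak Y^\nu,\nu^{-1}(\Gamma\cup C))$ is locally toric.
So its logarithmic tangent sheaf $\mathscr E$ is locally free there.
The local generators of $\mathscr E$ come from vector fields on the charts of $\mathfrak Y$.
Indeed, in the two cases of \eqref{eq-local} one can take
\[
x\partial_x-y\partial_y,\ \ krx\partial_x+z\partial_z,\qquad\text{respectively}\qquad
x\partial_x,\ \ y\partial_y,\ \ z\partial_z.
\]
Thus $\eta$ induces a non-zero map $\mathscr E\to\nu^*\omega$ near $\nu^{-1}(\Gamma)$.

Let $n\ge0$ be its order of vanishing along the prime divisor $\nu^{-1}(\Gamma)$.
Divide by $s^n$ and pull back to the normalization $\tilde\Gamma$ of $\Gamma$.
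We obtain a non-zero map $\mathscr E|_{\tilde\Gamma}\to\omega^{n+1}|_{\tilde\Gamma}$.
The bundle $\mathscr E|_{\tilde\Gamma}$ has a trivial subbundle, dual to the residue map.
The quotient is the pull-back of $\omega_\Gamma^{-1}$, which is trivial too.
Since $\omega^{n+1}$ has negative degree on $\tilde\Gamma$, we get a contradiction.
\end{proof}

\begin{mtheorem}{\bf Proposition.}\label{prop-normal}
$\mathfrak Y$ is normal.
\end{mtheorem}

\begin{proof}
Since $\mathfrak Y$ is Cohen--Macaulay, we must show that $C=\varnothing$. Assume the contrary.

\begin{sdefinition}\label{step-rational}
\emph{The coarse space of $C$ is $\PP^1$.}
The conductor ideal $\mathfrak c\subset\OOO_{\mathfrak Y}$ is isomorphic to $\nu_*\omega_{\mathfrak Y^\nu}\otimes\omega^{-1}$.
So $H^2(\mathfrak c)$ is dual to $H^0(\nu^*\omega)=0$.
Since $H^1(\OOO_{\mathfrak Y})=0$, we get $H^1(\OOO_{\mathfrak Y}/\mathfrak c)=0$, and then $H^1(\OOO_C)=0$.
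\end{sdefinition}

\begin{sdefinition}\label{step-tangent}
\emph{A vector $v\in T_bB$ is tangent to $D$ if and only if its image in $H^0(\TTT^1)$
vanishes at the generic point of $C$.}
The fibers over a neighborhood of $b$ in $D$ are all singular along a curve.
So a general point of $C$ extends to a section of singular points over $D$.
Since $\TTT^1\simeq\OOO_C$ at such a point, the image of any $v\in T_bD$ vanishes there.

As $T_bD$ is a hyperplane, it remains to find one vector whose image is generically non-zero on $C$.
A first-order deformation of the chart at $p$ has the form $xy+\epsilon\psi(z)=0$,
and the induced deformation of the node of $\Gamma$ is $xy+\epsilon\psi(0)=0$.
By \eqref{eq-KS}, some tangent vector gives $\psi(0)\ne0$.
\end{sdefinition}

\begin{sdefinition}\label{step-nc}
\emph{At every point $q\ne p$ of $C$, the surface $\mathfrak Y$ is analytically isomorphic to $\{xy=0\}\subset\CC^3$.}
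Suppose that this fails at $q$.
Present $(\mathfrak Y,q)$ in $\CC^{n+2}$ by equations $g_1,\dots,g_n\in\m^2$.
Then $Q:=\TTT^1_q$ is the quotient of $\OOO_{\mathfrak Y,q}^{\oplus n}$ by the columns of the Jacobian matrix.
Let $Q_0\subset Q$ be the largest submodule of finite length.
The module $Q/Q_0$ is torsion free of rank one over the discrete valuation ring $\OOO_{C,q}$.
So $Q/Q_0\simeq\OOO_{C,q}$.

Each element of $Q_0$ is a global section of $\TTT^1$ supported at $q$.
By Lemma \ref{lemma-H2} and \ref{step-tangent}, it is the image of a vector in $T_bD$.
Now consider the points of the double curves of the fibers over $D$ at which these fibers
do not have the form $\{xy=0\}$. There are finitely many on each fiber near $b$.
Since $b$ is general, $q$ extends to a local section of such points over $D$,
along which the embedding dimension of the fibers is constant.
Taking this section as the origin, we can define the family over $D$ by equations in $\m^2$.
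Therefore $T_bD$ maps into $\m^2Q$, and so $Q_0\subset\m^2Q$.

It follows that $Q/\m^2Q\simeq\OOO_{C,q}/\m^2$ is cyclic of length two.
Since $Q/\m Q\simeq\CC^n$, we have $n=1$.
Then the length of $Q/\m^2Q$ equals $4$ minus the rank of the Hessian of $g_1$. So this rank is $2$.
Hence $g_1=xy+\varphi(z)$ in suitable coordinates, and $\varphi=0$ because the singularity is not isolated.
This contradicts the choice of $q$.
\end{sdefinition}

At $p$ the group $\muu_r$ preserves both branches of $\{xy=0\}$.
So, on the coarse spaces, $C^\nu:=\nu^{-1}(C)\to C$ is an unramified double cover.
By \ref{step-rational}, the curve $C^\nu$ is disconnected.
On the other hand, on the coarse space of $\mathfrak Y^\nu$ the divisor $-(K+C^\nu)$ is ample,
and the non-klt locus of this pair is the union of $C^\nu$ and a finite set.
This contradicts the connectedness theorem \cite[17.4]{Utah}.
\end{proof}

\begin{proof}[Proof of Theorem \xref{theorem-divisors}]
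By Proposition \ref{prop-normal} and Lemma \ref{lemma-H2}, we can apply \ref{independent} to $\mathfrak Y$.
A singular point of $\mathfrak Y$ with trivial stabilizer is an isolated complete intersection singularity.
It can be smoothed, and a general point of its discriminant corresponds to a single node
\cite[Ch.~4]{Looijenga}.
An orbifold point is given by $xy+z^{kr}=0$. It is smoothed by adding a constant.
Adding a small multiple of $z^r$ instead leaves a single singular point, of the form $xy+z^r=0$.

So there are points of $\mathcal D$ arbitrarily close to $b$ whose fibers are atomic.
They lie in $D$, because $\mathcal D=D$ near $b$.
Being atomic is a constructible condition and $b$ is general, so the fiber over $b$ is atomic.
The last assertion is \ref{independent} again.
\end{proof}

\section{Proof of main theorems}\label{section-main}

\begin{proof}[Proof of Theorem \xref{thm-versal}]
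The germ $(B,b_0)$ is the product of the miniversal base and a smooth germ. It is smooth by \ref{setup-versal}.
Shrink $B$ so that all the components of $\mathcal D$ contain $b_0$.
Then there is a closed subset $B_2\subset\mathcal D$, of codimension at least two in $B$, such that
the conclusions of Theorem \ref{theorem-divisors} hold at every point of $\mathcal D\setminus B_2$.
\end{proof}

\begin{proof}[Proof of Theorem \xref{main}]
We may assume that $F$ is singular.
By Theorem \ref{theorem-divisors}, the set $\mathcal D\setminus B_2$ is a smooth divisor.
A curve transversal to it induces the miniversal deformation of the singular point of the fiber.
This deformation is the model (A) or (W).

Identify a neighborhood of $b_0$ with a ball in $\CC^n$, and take a small disc $\Delta\ni o$.
For small $v\in\CC^n$ put $\beta_v:=\beta+v\colon\Delta\to B$.
Since $\beta^{-1}(\mathcal D)=\{o\}$, the map
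\[
\Delta\times\mathcal D\longrightarrow\CC^n,\qquad (\zeta,b)\longmapsto b-\beta(\zeta),
\]
is finite over a neighborhood of $0$.
Its branch locus and the image of $\Delta\times B_2$ lie in a hypersurface germ $H$.
For $v\notin H$, the curve $\beta_v$ misses $B_2$ and is transversal to $\mathcal D$.

Choose $v_0$ so that the line $\CC v_0$ is not contained in $H$.
Let $X_u\to\Delta$ be the coarse space of the family induced by $\beta_{uv_0}$.
This is a $\QQ$-Gorenstein deformation of $f$, and its singular fibers are atomic for small $u\ne0$.
In particular, it smooths the index-one cover of each singular point of $X$ on $F$.
By \ref{terminal}, the singular points of $X_u$ form the basket.
\end{proof}

\begin{proof}[Proof of Corollary \xref{cor-basket}]
The first condition implies the second by Theorem \ref{main}.
Conversely, a surface as in the second condition has no local-to-global obstructions \cite[Prop.~3.1]{HP}.
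So it is a fiber of a del Pezzo fibration of the form (W).
The exceptional bundle is the one that Hacking associates with a Wahl degeneration \cite[Th.~1.1]{Hacking13}.
If $d=9$, the surface is a $\QQ$-Gorenstein deformation of $\PP(r_1^2,r_2^2,r_3^2)$,
where $r_1^2+r_2^2+r_3^2=3r_1r_2r_3$ \cite[Cor.~1.2]{HP}. Hence $r$ is one of the $r_i$.
\end{proof}

\section{Examples}\label{section-Examples}

\begin{mdefinition}{\bf Example.}\label{example-cones}
Let $\varphi(x_1,x_2,x_3)$ be a general weighted form, and let $X=\{\varphi=t\,x_4^2\}$
be a hypersurface of degree $4$ in $\PP(1,1,1,2)\times\CC$ or of degree $6$ in $\PP(1,1,2,3)\times\CC$.
Then $X\to\CC$ is a del Pezzo fibration of degree $2$ or $1$.
The only singular point of $X$ has type $\frac12(1,1,1)$ or $\frac13(1,1,2)$, and $f=\varphi$ near it.
The fiber $F$ is a cone over a curve of genus $3$ or $4$, so it is neither rational nor log canonical.
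In the first case the differential of the projection to the curve is a non-zero map $\Theta_\fF\to\omega_\fF$.
Thus $H^2(\Theta_\fF)\ne0$.

By Theorem \ref{main}, $F$ splits into one fiber of type (W), with $r=2$ or $3$, and some number $n$ of fibers of type (A).
Counting critical points on the index-one cover gives $(r-1)+rn=\mu(\varphi)$,
where the Milnor number $\mu(\varphi)$ is $27$ or $50$. Hence $n=13$ or $n=16$.
\end{mdefinition}

\begin{mdefinition}{\bf Example.}
Let $X=\{x_0x_2^2+x_1x_3^2+t\varphi=0\}\subset\PP^3\times\CC$, where $\varphi$ is a general cubic form.
Near $t=0$ the singularities of $X$ are three ordinary double points.
The fiber $F$ is integral and singular along a line.
It splits into cubic surfaces with one node each.
\end{mdefinition}

\begin{mdefinition}{\bf Example.}\label{example-stable}
Neither assumption on $F$ can be dropped from Theorem \ref{main}.
Let $X$ be the blowup of $\PP^2\times\CC$ at a point.
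The exceptional plane has normal bundle $\OOO(-1)$, so it survives in every deformation
as a component of a reducible fiber.

Next let $X=(\PP^1\times\PP^1\times\CC)/\muu_2$, where $\muu_2$ acts by $(x,y,\tau)\mapsto(-x,-y,-\tau)$,
and let $f=\tau^2$ (cf.\ \cite{MP}). Here $F=2G$.
The normal bundle of $G$ in the covering stack has $H^1=0$, because $H^1(\OOO_{\PP^1\times\PP^1})=0$.
So $G$ survives in every deformation.
Since $K_X^2\cdot G=4$ and $d=8$, the fiber containing it is never integral.
\end{mdefinition}

\end{document}
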